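\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\partial^\bullet}
\newcommand{\sgrad}{\nabla_\Gamma}
\newcommand{\Vp}{\mathbf{V}_p}
\newcommand{\VO}{\mathbf{V}_\Omega}
\newcommand{\VG}{\mathbf{V}_\Gamma}
\newcommand{\JO}{\mathbf{J}_\Omega}
\newcommand{\JG}{\mathbf{J}_\Gamma}
\newcommand{\JS}{\mathbf{J}_S}
\newcommand{\dO}{\delta_\Omega}
\newcommand{\dG}{\delta_\Gamma}
\newcommand{\dGp}{\delta_{\Gamma'}}
\newcommand{\dk}{\delta_k}
\newcommand{\dkp}{\delta_{k'}}
\newcommand{\cL}{\mathcal{L}}
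\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\begin{document}
\title{A short proof of the free boundary limits of a bulk-surface
receptor-ligand model on evolving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, unified proof of the four fast binding limits obtained by
Alphonse, Caetano, Elliott and Venkataraman for a bulk-surface
reaction-diffusion system on an evolving domain. The hypotheses on the kinetics
are unchanged, and the restriction on the dimension in the first limit is
removed. The proof rests on a weighted energy, an explicit supersolution and an
$L^1$ bound on the reaction term. It needs no De Giorgi iteration, dual problem
or difference quotient estimate.
\end{abstract}
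\tableofcontents

\section{Introduction}
In this paper we give a short proof of the singular limits found by Alphonse,
Caetano, Elliott and Venkataraman \cite{ACEV} for a model of ligands that diffuse
around a moving cell and bind to receptors on its membrane $\Gamma(t)$. As binding
becomes instantaneous, free ligands $u$ and free receptors $w$ cease to coexist on
the membrane, and a free boundary forms between them. For mass-action kinetics,
the last of the four limits leads to the problem of Hele-Shaw type
\[
\begin{aligned}
\Delta u&=0 &&\text{in }\Omega(t),\\
\md w+w\sgrad\cdot\Vp+\sgrad\cdot(\JG w)&=\nabla u\cdot\nu &&\text{on }\Gamma(t),\\
u\ge0,\quad w\ge 0,\quad uw&=0 &&\text{on }\Gamma(t).
\end{aligned}
\]
We derive all four limits from one set of estimates, in every dimension.

\subsection{Mathematical setting}
The setting is that of \cite{ACEV}. For $t\in[0,T]$, a closed $C^2$-hypersurface
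$\Gamma(t)$ lies inside a smooth bounded domain $D(t)\subset\R^{d+1}$, $d\geq 1$.
The connected region between $\Gamma(t)$ and $\partial D(t)$ is $\Omega(t)$, and
$\nu$ is its outward unit normal. The motion is parametrised by the flow $\Phi_t$
of a $C^1$ vector field $\Vp$. The maps
$\Phi_t\colon\overline{\Omega_0}\to\overline{\Omega(t)}$ are
$C^2$-diffeomorphisms, with bounds uniform in $t$, and
$\Phi_t(\Gamma_0)=\Gamma(t)$. Given material velocities $\VO$ and $\VG$, put
\[
\JO:=\VO-\Vp,\qquad \JG:=\VG-\Vp,\qquad j:=\JO|_\Gamma\cdot\nu .
\]
These quantities and the divergences $\nabla\cdot\JO$, $\sgrad\cdot\JG$ are
bounded, $\JG$ is tangential, and $\JO\cdot\nu=0$ on $\partial D(t)$. The letter
$S$ stands for either $\Omega$ or $\Gamma$, with $\nabla_\Omega:=\nabla$. Writing
$\md$ for the time derivative along $\Phi_t$, we set
\[
\cL_Sy:=\md y+y\nabla_S\cdot\Vp+\nabla_S\cdot(\JS y).
\]
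The concentrations $u$, $w$, $z$ of ligands, receptors and complexes satisfy
\begin{equation}\label{eq:model}
\begin{aligned}
\dO\cL_\Omega u-\Delta u&=0&&\text{in }\Omega(t),\\
\nabla u\cdot\nu-\dO ju&=F&&\text{on }\Gamma(t),\\
\cL_\Gamma w-\dG\Delta_\Gamma w&=F&&\text{on }\Gamma(t),\\
\cL_\Gamma z-\dGp\Delta_\Gamma z&=-F&&\text{on }\Gamma(t),
\end{aligned}
\qquad\qquad F:=\frac{z}{\dkp}-\frac{g(u,w)}{\dk},
\end{equation}
where the five parameters are positive. The initial data are $(u_0,w_0,z_0)$. On
$\partial D(t)$ we impose either $\nabla u\cdot\nu=0$ (the \emph{Neumann case}) or
$u=u_D$ (the \emph{Dirichlet case}). The model kinetics are
\begin{equation}\label{eq:examples}
g(u,w)=uw\qquad\text{and}\qquad g(u,w)=\frac{u^qw}{1+u^q},\quad q>1.
\end{equation}

Sending $\dk\to0$, alone or together with other parameters, raises three
difficulties. We treat each of them differently from \cite{ACEV}.
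\begin{itemize}\itemsep=0pt
\item \emph{Unequal surface diffusivities.} In \cite[\S3.1, \S4.1]{ACEV}, $z$ is
bounded by duality, which requires solving a backward equation with measurable
coefficients and estimating its second derivatives. We apply Gronwall's
inequality to the integral of $\Lambda w^2+(w+z)^2$ for a suitable constant
$\Lambda$.
\item \emph{Boundedness of $u$ under the Robin condition.} In \cite[\S3.2]{ACEV}
this comes from a De Giorgi iteration. We compare $u$ with the explicit function
$Me^{\lambda t+\dO\rho}$, where $\rho$ is built from the distance to the membrane.
The same function serves for both outer boundary conditions, uniformly as
$\dO\to0$.
\item \emph{Compactness in time.} In \cite[\S4.2, \S6.1]{ACEV} the equations are
pulled back and tested with time increments of the solution. As $F$ is bounded
only in $L^1$, this calls for an $L^\infty$ bound on $w$, and in the first limit
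for a second De Giorgi argument and $d\le3$. We test with fixed functions carried
by the flow. These are bounded from the outset, so the $L^1$ bound on $F$
suffices.
\end{itemize}

\subsection{Outline of the paper and relation to earlier work}
The four theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim}
contains a comparison principle and a compactness criterion for linear equations,
and Section~\ref{sec:bounds} the uniform bounds. We pass to the limit in the
equations in Section~\ref{sec:limit} and in the reaction term in
Section~\ref{sec:compl}. Appendix~\ref{sec:g}, which the theorems do not depend
on, checks the hypotheses for \eqref{eq:examples}. No result of \cite{ACEV} is
used. Beyond standard facts on Sobolev spaces and the distance function, we rely
only on the Aubin--Lions--Simon theorem.

Limits of this kind were first proved by Elliott, Ranner and Venkataraman
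\cite{ERV}, for two species on a fixed domain. Existence theory on evolving
domains is developed in \cite{AET,CET}, and a reversible fast reaction limit for a
different bulk-surface system is treated in \cite{HTT}. The only earlier proof
that we know of the theorems below is that of \cite{ACEV}. We keep its overall
scheme, which goes back to \cite{ERV}, along with its $L^1$ bound on the reaction,
its energy estimate for $u$ in the Neumann case, its maximum principle for $w+z$,
and its choice of the unknown that is to converge strongly.

The tools that we substitute are classical. Our energy combines two estimates
that appear separately in \cite[\S4]{ACEV}. It is the quadratic case of the
polynomial functionals of Malham and Xin \cite{MX} and Kouachi \cite{Kouachi},
which Morgan and Tang \cite{MT} extended to bulk-surface systems. Barriers made
from the distance function are standard (see \cite[Chapter~14]{GT}), and so is
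deducing compactness from an $L^1$ bound on a fast reaction (see Bothe and Pierre
\cite{BP}). Our contribution is to show that these suffice for all four limits.

\subsection{Notation and functional framework}
We write $(\cdot,\cdot)_S$ and $\norm{\cdot}{S}$ for the inner product and norm of
$L^2(S(t))$, and $\tilde y(t):=y(t)\circ\Phi_t$ for the pullback of $y$ to
$S_0:=S(0)$. The Jacobian $m_t$ of $\Phi_t\colon S_0\to S(t)$ and its reciprocal
are bounded in $C^1$, uniformly in $t$. By pulling back, the trace and Poincar\'e
inequalities hold on $\Omega(t)$ with constants independent of $t$.

We use the evolving Bochner spaces $L^p_X$ of \cite{AES,ACDE}, normed by the
$L^p(0,T)$ norm of $\norm{y(t)}{X(t)}$, and
$H^1_X:=\{y\in L^2_X:\md y\in L^2_X\}$. Let $X$ be either $H^1(S)$ or, for
$S=\Omega$, the subspace $H^1_e(\Omega)$ of functions vanishing on $\partial D$.
Put
\[
\W(X):=\{y\in L^2_{H^1(S)}:\ \md y\in L^2_{X^*},\ y(0)\in H^1(S_0)\}.
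\]
The condition on $\md y$ is equivalent to $\tilde y'\in L^2(0,T;X(0)^*)$, and
$\langle\md y,\varphi\rangle=\langle\tilde y',m_t\tilde\varphi\rangle$; see
\cite{AES,ACDE}. The weak form of $\cL_S$ is
\[
\ell_S(y,\varphi):=\langle\md y,\varphi\rangle+(y\nabla_S\cdot\Vp,\varphi)_S
-(y\JS,\nabla_S\varphi)_S .
\]
Indeed, if $\md y$ is square integrable, the divergence theorem gives
\begin{equation}\label{eq:ibp}
\ell_\Omega(y,\varphi)=(\cL_\Omega y,\varphi)_\Omega-(jy,\varphi)_\Gamma,
\qquad \ell_\Gamma(y,\varphi)=(\cL_\Gamma y,\varphi)_\Gamma .
\end{equation}
For $y\in L^2_{L^2(S)}$ with a prescribed initial datum $y_0$, the very weak form
is
\[
\cT_S(y,\eta):=-\int_{S_0}y_0\eta(0)-\int_0^T(y,\md\eta+\JS\cdot\nabla_S\eta)_S .
\]

\section{The limit systems; main results}\label{sec:main}
Let $X_\Omega:=H^1(\Omega)$ in the Neumann case and $X_\Omega:=H^1_e(\Omega)$ in
the Dirichlet case. By \eqref{eq:ibp}, the weak formulation of \eqref{eq:model} is
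that, for almost every $t$,
\begin{subequations}\label{eq:weak}
\begin{align}
\dO\ell_\Omega(u,\varphi)+(\nabla u,\nabla\varphi)_\Omega&=(F,\varphi)_\Gamma
&&\forall\varphi\in X_\Omega(t),\label{eq:u}\\
\ell_\Gamma(w,\varphi)+\dG(\sgrad w,\sgrad\varphi)_\Gamma&=(F,\varphi)_\Gamma
&&\forall\varphi\in H^1(\Gamma(t)),\label{eq:w}\\
\ell_\Gamma(z,\varphi)+\dGp(\sgrad z,\sgrad\varphi)_\Gamma&=-(F,\varphi)_\Gamma
&&\forall\varphi\in H^1(\Gamma(t)),\label{eq:z}
\end{align}
\end{subequations}
together with the initial conditions and, in the Dirichlet case,
$u|_{\partial D}=u_D$. As in \cite{ACEV}, solvability for positive parameters is a
hypothesis.

\begin{ass}[Standing assumption]\label{ass:standing}
We have $g\ge0$ on $[0,\infty)^2$. The data $u_0\in H^1(\Omega_0)$,
$w_0,z_0\in H^1(\Gamma_0)$ and $u_D\in L^2_{H^{1/2}(\partial D)}$ are bounded and
non-negative. For each choice of the parameters, \eqref{eq:weak} has a
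non-negative solution $u\in\W(X_\Omega)$, $w,z\in\W(H^1(\Gamma))$ with
$g(u,w)\in L^2_{L^2(\Gamma)}$.
\end{ass}

Each theorem uses one of the three closedness conditions on $g$ introduced in
\cite{ACEV}.

\begin{ass}[Conditions on $g$]
Let $u_n,w_n,u,w\in L^2_{L^2(\Gamma)}$ be non-negative, with $g(u_n,w_n)\to0$ in
$L^1_{L^1(\Gamma)}$. Each condition states that $g(u,w)=0$ almost everywhere
whenever the convergences on the corresponding line hold:
\begin{align}
&u_n\wto u\text{ in }L^2_{H^{1/2}(\Gamma)},\quad
w_n\to w\text{ in }L^2_{L^2(\Gamma)};\tag{G1}\label{G1}\\
&u_n\to u\text{ in }L^2_{L^2(\Gamma)},\quad
u_n\wsto u\text{ and }w_n\wsto w\text{ in }L^\infty_{L^\infty(\Gamma)};
\tag{G2}\label{G2}\\
&u_n\wto u\text{ in }L^2_{H^{1/2}(\Gamma)},\quad
u_n\wsto u\text{ in }L^\infty_{L^\infty(\Gamma)},\quad
w_n\to w\text{ in }L^2_{H^{-1/2}(\Gamma)}.\tag{G3}\label{G3}
\end{align}
\end{ass}

\begin{prop}\label{prop:g}
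Both functions in \eqref{eq:examples} satisfy \eqref{G1}, \eqref{G2} and
\eqref{G3}.
\end{prop}

Apart from \eqref{G3} for the second function, this is shown in \cite{ACEV}. We
give a proof in Appendix~\ref{sec:g}.

The limit problems all belong to one family, whose test functions lie in
\[
\mathcal V:=\{\eta\in L^2_{X_\Omega}\cap H^1_{L^2(\Omega)}:\
\eta|_\Gamma\in L^2_{H^1(\Gamma)}\cap H^1_{L^2(\Gamma)},\
\eta(T)=0,\ \eta|_\Gamma(T)=0\}.
\]

\begin{defn}\label{def:limit}
Let $\dO,\dG,\dGp\ge0$. A non-negative triple
$(u,w,z)\in L^2_{H^1(\Omega)}\times(L^2_{L^2(\Gamma)})^2$ is a \emph{weak
solution} of
\begin{equation}\label{eq:limit}
\begin{aligned}
\dO\cL_\Omega u-\Delta u&=0&&\text{in }\Omega(t),\\
\cL_\Gamma w-\dG\Delta_\Gamma w&=\nabla u\cdot\nu-\dO ju&&\text{on }\Gamma(t),\\
\cL_\Gamma z-\dGp\Delta_\Gamma z&=-\nabla u\cdot\nu+\dO ju&&\text{on }\Gamma(t),\\
g(u,w)&=0&&\text{on }\Gamma(t),
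\end{aligned}
\end{equation}
with the given initial and outer boundary data, if $g(u,w)=0$ almost everywhere,
$u|_{\partial D}=u_D$ in the Dirichlet case, and for all $\eta\in\mathcal V$
\begin{equation}\label{eq:veryweak}
\begin{aligned}
\dO\cT_\Omega(u,\eta)+\int_0^T(\nabla u,\nabla\eta)_\Omega
&=\cT_\Gamma(w,\eta)+\dG\int_0^T(\sgrad w,\sgrad\eta)_\Gamma\\
&=-\cT_\Gamma(z,\eta)-\dGp\int_0^T(\sgrad z,\sgrad\eta)_\Gamma .
\end{aligned}
\end{equation}
Terms with a zero coefficient are omitted, and a surface species with positive
diffusivity is required to lie in $L^2_{H^1(\Gamma)}$.
\end{defn}

Up to integrating the advective terms by parts, \eqref{eq:veryweak} gives the weak
formulations of \cite[\S\S2.1--2.3]{ACEV}. We denote the solutions of
\eqref{eq:model} by $(u_k,w_k,z_k)$. We say that they \emph{subconverge} to a weak
solution if every sequence of parameters in the stated regime has a subsequence
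along which
\begin{equation}\label{eq:conv}
u_k\wto u\text{ in }L^2_{H^1(\Omega)},\qquad
w_k\wsto w\text{ and }z_k\wsto z\text{ in }L^\infty_{L^2(\Gamma)}
\end{equation}
for some weak solution $(u,w,z)$. The following four results are Theorems 2.7,
2.11, 2.13 and 2.17 of \cite{ACEV}, where the first is proved for $d\le3$. Here
$d$ is arbitrary. The non-evolving case is included by taking all velocities to be
zero.

\subsection{The $\dk\to0$ limit}
\begin{theorem}[Fast binding]\label{thm:1}
Assume \eqref{G1} and consider the Neumann case. As $\dk\to0$ with the other
parameters fixed, $(u_k,w_k,z_k)$ subconverges to a weak solution
$(u,w,z)\in L^2_{H^1(\Omega)}\times(L^2_{H^1(\Gamma)})^2$ of \eqref{eq:limit}.
Along the subsequence, $w_k\to w$ in $L^2_{L^2(\Gamma)}$.
\end{theorem}

\subsection{The $\dk=\dG=\dGp\to0$ limit}
\begin{theorem}[Vanishing surface diffusion]\label{thm:2}
Assume \eqref{G2} and consider the Neumann case. As $\dk=\dG=\dGp\to0$ with $\dO$
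and $\dkp$ fixed, $(u_k,w_k,z_k)$ subconverges to a weak solution of
\eqref{eq:limit} with $\dG=\dGp=0$. Along the subsequence, $u_k\to u$ in
$L^2_{L^2(\Omega)}$ and in $L^2_{L^2(\Gamma)}$.
\end{theorem}

\subsection{The $\dO=\dk=\dkp^{-1}=\dG=\dGp\to0$ limit}
\begin{theorem}[Quasi-steady bulk, Neumann case]\label{thm:3}
Assume \eqref{G2} and consider the Neumann case. As
$\dO=\dk=\dkp^{-1}=\dG=\dGp\to0$, $(u_k,w_k,z_k)$ subconverges to a weak solution
of \eqref{eq:limit} with $\dO=\dG=\dGp=0$. Along the subsequence, $u_k\to u$ in
$L^2_{H^1(\Omega)}$, and the limit satisfies
\[
\nabla u=0,\qquad \cT_\Gamma(w,\eta)=\cT_\Gamma(z,\eta)=0\quad
\forall\eta\in\mathcal V .
\]
\end{theorem}

\begin{theorem}[Quasi-steady bulk, Dirichlet case]\label{thm:4}
Assume \eqref{G3} and consider the Dirichlet case. As
$\dO=\dk=\dkp^{-1}=\dG=\dGp\to0$, $(u_k,w_k,z_k)$ subconverges to a weak solution
of \eqref{eq:limit} with $\dO=\dG=\dGp=0$. Along the subsequence, $w_k\to w$ in
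$L^2_{H^{-1/2}(\Gamma)}$.
\end{theorem}

\begin{remark}
Subsequences are implicit in the statements of \cite{ACEV}, whose proofs are also
by compactness. They cannot always be avoided. In Theorem~\ref{thm:3}, take zero
velocities, $(u_0,w_0,z_0)=(0,0,1)$ and $g(u,w)=w^2(2+\sin\log|w|)$. This
satisfies \eqref{G2} because $w^2\le g\le3w^2$. If $\varepsilon$ is the common
parameter, then $z=1-w$, $w=\varepsilon W(t)$ and $\int_\Omega u=|\Gamma|W$, where
\[
W'=1-\varepsilon W-W^2\bigl(2+\sin(\log\varepsilon+\log W)\bigr),\qquad W(0)=0.
\]
For $\varepsilon=e^{-n\pi}$, even and odd $n$ give different limits of
$\int_\Omega u$.
\end{remark}

\section{Preliminary results on linear equations}\label{sec:prelim}
Throughout, a differential inequality means its integral over $(0,t)$, for almost
every $t$.

\subsection{Transport identities and comparison}
\begin{lem}\label{lem:transport}
Let $y\in\W(X)$ and $y_0=y(0)$.
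\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $\eta\in L^2_X\cap H^1_{L^2(S)}$ and $\eta(T)=0$, then
$\int_0^T\ell_S(y,\eta)=\cT_S(y,\eta)$. In particular, if $\tilde\varphi\in X(0)$
is independent of time, then
\begin{equation}\label{eq:moment}
\ell_S(y,\varphi)=\frac{d}{dt}(y,\varphi)_S-(y\JS,\nabla_S\varphi)_S .
\end{equation}
\item Let $\varphi=y$ or $\varphi=y^+$, and suppose that $\varphi\in L^2_X$ and
$\varphi(0)\in X(0)$. Then
\begin{equation}\label{eq:chain}
\ell_S(y,\varphi)\ge\frac12\frac{d}{dt}\norm{\varphi}{S}^2
-C\norm{\varphi}{S}\bigl(\norm{\varphi}{S}+\norm{\nabla_S\varphi}{S}\bigr),
\end{equation}
where $C$ depends only on the velocities. For $S=\Gamma$ the gradient term can be
omitted.
\end{enumerate}
\end{lem}
\begin{proof}
If $\tilde y$ is smooth in time, the transport formula
$\frac{d}{dt}\int_{S(t)}f=\int_{S(t)}(\md f+f\nabla_S\cdot\Vp)$, applied to $y\eta$
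and to $\varphi^2$, gives (i) and
\[
\ell_S(y,\varphi)=\frac12\frac{d}{dt}\norm{\varphi}{S}^2
+\frac12(\varphi\nabla_S\cdot\Vp,\varphi)_S-(\varphi\JS,\nabla_S\varphi)_S .
\]
This implies (ii), since on the surface
$-(\varphi\JG,\sgrad\varphi)_\Gamma=\frac12(\varphi\sgrad\cdot\JG,\varphi)_\Gamma$.

In general, extend $\tilde y$ by $y_0$ to $t<0$ and mollify in time using only
past values. The approximations have initial value $y_0$. They and their positive
parts converge in $L^2(0,T;H^1(S_0))$, and their derivatives converge in
$L^2(0,T;X(0)^*)$. A zero or non-positive trace on $\partial D_0$ is preserved.
Hence both identities pass to the limit.
\end{proof}

\begin{lem}[Comparison]\label{lem:comparison}
Let $\mu>0$ and $y\in\W(X)$, with $y(0)\le0$ and $y^+\in L^2_X$. Suppose that
$\ell_S(y,\varphi)+\mu(\nabla_Sy,\nabla_S\varphi)_S\le0$ for almost every $t$ and
all non-negative $\varphi\in X(t)$. Then $y\le0$.
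\end{lem}
\begin{proof}
Take $\varphi=y^+$. By \eqref{eq:chain} and Young's inequality,
$\frac{d}{dt}\norm{y^+}{S}^2\le C(1+\mu^{-1})\norm{y^+}{S}^2$. Gronwall's
inequality gives $y^+=0$.
\end{proof}

\subsection{Compactness with an $L^1$ source}
\begin{theorem}[Aubin--Lions--Simon, {\cite[Corollary 4]{Simon}}]\label{thm:simon}
Let $E\subset B\subset Y$ be continuously embedded Banach spaces, with $E\subset B$
compact. A bounded sequence in $L^2(0,T;E)$ whose time derivatives are bounded in
$L^1(0,T;Y)$ is relatively compact in $L^2(0,T;B)$.
\end{theorem}

\begin{lem}[Compactness]\label{lem:compact}
Let $\mu_n>0$ and let $y_n\in\W(H^1(S))$ satisfy, for almost every $t$,
\[
\ell_S(y_n,\varphi)+\mu_n(\nabla_Sy_n,\nabla_S\varphi)_S=(f_n,\varphi)_\Gamma
\qquad\forall\varphi\in H^1(S(t)).
\]
Suppose that $y_n$ and $\mu_n\nabla_Sy_n$ are bounded in $L^2_{L^2(S)}$, and that
$f_n\in L^2_{L^2(\Gamma)}$ is bounded in $L^1_{L^1(\Gamma)}$.
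\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $y_n$ is bounded in $L^2_{H^1(S)}$, then it is relatively compact in
$L^2_{L^2(S)}$. For $S=\Omega$, the traces are then relatively compact in
$L^2_{L^2(\Gamma)}$.
\item If $S=\Gamma$, then $y_n$ is relatively compact in $L^2_{H^{-1/2}(\Gamma)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\hat y_n:=m_t\tilde y_n$, so that
$(y_n,\varphi)_S=\int_{S_0}\hat y_n\tilde\varphi$. The space $Z:=W^{1,d+2}(S_0)$
embeds in $H^1(S_0)$ and in $C(\overline{S_0})$. For $\zeta\in Z$ and
$\varphi=\zeta\circ\Phi_t^{-1}$, \eqref{eq:moment} gives
\begin{align*}
\Bigl|\frac{d}{dt}\int_{S_0}\hat y_n\zeta\Bigr|
&=\bigl|(y_n\JS-\mu_n\nabla_Sy_n,\nabla_S\varphi)_S+(f_n,\varphi)_\Gamma\bigr|\\
&\le C\bigl(\norm{y_n}{S}+\mu_n\norm{\nabla_Sy_n}{S}
+\norm{f_n}{L^1(\Gamma(t))}\bigr)\norm{\zeta}{Z}.
\end{align*}
Thus $\hat y_n'$ is bounded in $L^1(0,T;Z^*)$. Apply Theorem~\ref{thm:simon} to
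$\hat y_n$ with $Y=Z^*$, taking $(E,B)=(H^1(S_0),L^2(S_0))$ for (i) and
$(E,B)=(L^2(\Gamma_0),H^{-1/2}(\Gamma_0))$ for (ii). The hypotheses and
conclusions transfer between $y_n$ and $\hat y_n$, because $y\mapsto m_t\tilde y$
is an isomorphism of the $H^1$, $L^2$ and (by duality) $H^{-1/2}$ spaces, uniformly
in $t$. The claim on traces follows by applying the trace inequality
$\norm{y}{\Gamma}^2\le C\norm{y}{\Omega}\norm{y}{H^1(\Omega(t))}$ to differences.
\end{proof}

\section{Uniform bounds}\label{sec:bounds}
In this section $(u,w,z)$ solves \eqref{eq:model} in any one of the four regimes,
and $C$ denotes constants independent of $\dk\in(0,1]$. In each regime $\dO$,
$\dG$ and $\dGp$ are bounded, while $\dO\dkp$ and
\[
\Lambda:=\frac{(\dG+\dGp)^2}{2\dG\dGp}
\]
are constant. Since $g\ge0$, it follows that
\begin{equation}\label{eq:F}
F\le C\dO z .
\end{equation}

\subsection{Energy and $L^1$-estimates}
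\begin{lem}[Energy estimate on $w$ and $z$]\label{lem:surface}
We have
\[
\norm{w}{L^\infty_{L^2(\Gamma)}}^2+\norm{z}{L^\infty_{L^2(\Gamma)}}^2
+\dG\norm{\sgrad w}{L^2_{L^2(\Gamma)}}^2
+\dGp\norm{\sgrad z}{L^2_{L^2(\Gamma)}}^2\le C .
\]
\end{lem}
\begin{proof}
Put $v:=w+z$. Test \eqref{eq:w} with $\Lambda w+v$ and \eqref{eq:z} with $v$, and
add:
\[
\Lambda\ell_\Gamma(w,w)+\ell_\Gamma(v,v)+(\Lambda+1)\dG\norm{\sgrad w}{\Gamma}^2
+(\dG+\dGp)(\sgrad w,\sgrad z)_\Gamma+\dGp\norm{\sgrad z}{\Gamma}^2
=\Lambda(F,w)_\Gamma .
\]
By Young's inequality and the choice of $\Lambda$,
\[
(\dG+\dGp)\,|(\sgrad w,\sgrad z)_\Gamma|
\le\Lambda\dG\norm{\sgrad w}{\Gamma}^2+\tfrac12\dGp\norm{\sgrad z}{\Gamma}^2 .
\]
Also $Fw\le Cv^2$, by \eqref{eq:F} and $0\le w,z\le v$. By
Lemma~\ref{lem:transport}(ii), the energy
$\mathcal E:=\Lambda\norm{w}{\Gamma}^2+\norm{v}{\Gamma}^2$ therefore satisfies
\[
\mathcal E'+2\dG\norm{\sgrad w}{\Gamma}^2+\dGp\norm{\sgrad z}{\Gamma}^2
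\le C\mathcal E,
\]
and Gronwall's inequality gives the claim.
\end{proof}

\begin{lem}[Energy estimate on $u$]\label{lem:bulk}
In the Neumann case,
$\norm{u}{L^\infty_{L^2(\Omega)}}^2+\dO^{-1}\norm{\nabla u}{L^2_{L^2(\Omega)}}^2\le C$.
\end{lem}
\begin{proof}
Test \eqref{eq:u} with $u/\dO$. By \eqref{eq:chain}, \eqref{eq:F}, the trace
inequality and $\dO\le C$,
\begin{align*}
\frac12\frac{d}{dt}\norm{u}{\Omega}^2+\frac1{\dO}\norm{\nabla u}{\Omega}^2
&\le C\bigl(\norm{u}{\Omega}+\norm{z}{\Gamma}\bigr)
\bigl(\norm{u}{\Omega}+\norm{\nabla u}{\Omega}\bigr)\\
&\le\frac1{2\dO}\norm{\nabla u}{\Omega}^2
+C\bigl(\norm{u}{\Omega}^2+\norm{z}{\Gamma}^2\bigr).
\end{align*}
Now use Lemma~\ref{lem:surface} and Gronwall's inequality.
\end{proof}

\begin{lem}[$L^1$-estimate on the reaction]\label{lem:reaction}
We have $\norm{F}{L^1_{L^1(\Gamma)}}\le C$ and
$\norm{g(u,w)}{L^1_{L^1(\Gamma)}}\le C\dk$. In the Neumann case, moreover,
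$\norm{F}{L^1_{L^1(\Gamma)}}\le C\dO$.
\end{lem}
\begin{proof}
By \eqref{eq:F} and Lemma~\ref{lem:surface},
$\norm{F^+}{L^1_{L^1(\Gamma)}}\le C\dO$. Testing \eqref{eq:w} with $1$ and using
$w(T)\ge0$ gives $-\int_0^T\int_{\Gamma(t)}F\le\int_{\Gamma_0}w_0$. In the Neumann
case, \eqref{eq:u} likewise gives
$-\int_0^T\int_{\Gamma(t)}F\le\dO\int_{\Omega_0}u_0$. The claims follow from
$|F|=2F^+-F$ and $g(u,w)=\dk(\dkp^{-1}z-F)$.
\end{proof}

These three lemmas are all the estimates that Theorem~\ref{thm:1} requires.

\subsection{$L^\infty$-estimates by comparison}
\begin{lem}\label{lem:sup}
In the regimes of Theorems~\ref{thm:2}--\ref{thm:4}, we have $0\le u,w,z\le C$. The
same bound therefore holds for the trace of $u$.
\end{lem}
\begin{proof}
Since $\dG=\dGp$, the sum $v=w+z$ solves $\cL_\Gamma v-\dG\Delta_\Gamma v=0$. The
spatially constant function
$\bar v:=\norm{v(0)}{\infty}\exp(t\norm{\sgrad\cdot\VG}{\infty})$ satisfies
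$\cL_\Gamma\bar v\ge0$. Lemma~\ref{lem:comparison} gives $v\le\bar v$, which bounds
$w$ and $z$. By \eqref{eq:F}, there is now a constant $M>0$, independent of $\dk$,
such that
\[
F\le\dO M,\qquad u_0\le M,\qquad\text{and in the Dirichlet case}\quad u_D\le M .
\]

Fix $s>0$ so small that
$\rho_0:=\bigl((s-\operatorname{dist}(\cdot,\Gamma_0))^+\bigr)^3$ vanishes near
$\partial D_0$ and belongs to $C^2(\overline{\Omega_0})$. This is possible because
the distance to a compact $C^2$ boundary is $C^2$ in a one-sided neighbourhood
\cite[Lemma~14.16]{GT}. Set $\rho:=K\rho_0\circ\Phi_t^{-1}$ with $K>0$. Then
$\rho\ge0$, $\md\rho=0$, and $\rho(t)$ is bounded in $C^2$ uniformly in $t$. As
$\rho(t)$ attains its maximum at every point of $\Gamma(t)$, we have there
$\nabla\rho\cdot\nu=|\nabla\rho|\ge3Ks^2/\norm{D\Phi_t}{\infty}$. Fix $K$ so that
\[
\nabla\rho\cdot\nu-j\ge1\quad\text{on }\Gamma(t)\text{ for all }t .
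\]

For $\lambda\geq0$, let $\psi:=Me^{\lambda t+\dO\rho}\ge M$. Since
$\nabla\psi=\dO\psi\nabla\rho$ vanishes near $\partial D(t)$, Green's formula and
\eqref{eq:ibp} give
\begin{align*}
\ell_\Omega(\psi,\varphi)+\frac1{\dO}(\nabla\psi,\nabla\varphi)_\Omega
&=\int_{\Omega(t)}\bigl(\lambda+\nabla\cdot\VO+\dO\JO\cdot\nabla\rho
-\Delta\rho-\dO|\nabla\rho|^2\bigr)\psi\varphi\\
&\quad+\int_{\Gamma(t)}(\nabla\rho\cdot\nu-j)\psi\varphi .
\end{align*}
As $\dO\le C$, we can choose $\lambda$, independently of $\dk$, to make the bracket
in the bulk integral non-negative. For $\varphi\ge0$ the right-hand side is then at
least $(M,\varphi)_\Gamma\ge\dO^{-1}(F,\varphi)_\Gamma$. By \eqref{eq:u} and the
choice of $M$, Lemma~\ref{lem:comparison} applies to $u-\psi$ with $X=X_\Omega$ and
$\mu=\dO^{-1}$. Hence $u\le\psi\le C$.
\end{proof}

\subsection{The gradient bound in the Dirichlet case}
\begin{lem}\label{lem:dirichlet}
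In the regime of Theorem~\ref{thm:4}, $\norm{u}{L^2_{H^1(\Omega)}}\le C$.
\end{lem}
\begin{proof}
Let $U\in\W(H^1_e(\Omega))$ be the bulk component of a solution with all parameters
equal to $1$, and put $y:=u-U$. Then $y\in L^2_{H^1_e(\Omega)}$ and $y(0)=0$. By
Lemma~\ref{lem:sup}, $|y|\le C$ in $\Omega(t)$ and on $\Gamma(t)$. Testing
\eqref{eq:u} with $y$ gives
\[
\dO\ell_\Omega(y,y)+\norm{\nabla y}{\Omega}^2
=(F,y)_\Gamma-\dO\ell_\Omega(U,y)-(\nabla U,\nabla y)_\Omega .
\]
Integrate over $(0,T)$ and write $N:=\norm{\nabla y}{L^2_{L^2(\Omega)}}$. The first
term on the left contributes at least $-C(1+N)$, by \eqref{eq:chain}. The first
term on the right contributes at most $C$, by Lemma~\ref{lem:reaction}. The other
two contribute at most $C(1+N)$, because $U$ is fixed. Thus $N^2\le C(1+N)$.
\end{proof}

\begin{remark}
The lift of the boundary data in \cite[\S7.3]{ACEV} has trace
$u_D(0)\circ\Phi_t^{-1}$, which equals $u_D(t)$ only when $u_D$ is constant along
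the flow. Taking a solution as the lift covers general time-dependent data.
\end{remark}

\section{Passage to the limit}\label{sec:limit}
Take a sequence of parameters in any of the four regimes. By
Lemmas~\ref{lem:surface}, \ref{lem:bulk} and \ref{lem:dirichlet}, a subsequence
satisfies \eqref{eq:conv}, with a non-negative limit $(u,w,z)$. The trace operator
is linear and bounded, so
\begin{equation}\label{eq:trace}
u_k\wto u\quad\text{in }L^2_{H^{1/2}(\Gamma)},
\end{equation}
and $u|_{\partial D}=u_D$ in the Dirichlet case.

Test the three equations \eqref{eq:weak} with the same $\eta\in\mathcal V$ and
integrate in time. The right-hand sides agree up to sign, so by
Lemma~\ref{lem:transport}(i) the triple $(u_k,w_k,z_k)$ satisfies
\eqref{eq:veryweak} with its own parameters. The terms $\cT_S$ and the bulk
gradient term converge by \eqref{eq:conv}. For the surface gradient terms we use
Lemma~\ref{lem:surface}. If $\dG$ and $\dGp$ are fixed, it shows that $w_k\wto w$
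and $z_k\wto z$ in $L^2_{H^1(\Gamma)}$. If $\dG=\dGp=\dk$, it shows that these
terms are $O(\dk^{1/2})$. Hence $(u,w,z)$ satisfies \eqref{eq:veryweak} with the
limiting parameters.

\section{Complementarity condition}\label{sec:compl}
It remains to prove the strong convergences and that $g(u,w)=0$. Write $F_k$ for
the reaction term of $(u_k,w_k,z_k)$. By Lemma~\ref{lem:reaction}, $F_k$ is bounded
and $g(u_k,w_k)\to0$ in $L^1_{L^1(\Gamma)}$. In the last three regimes,
Lemma~\ref{lem:sup} together with \eqref{eq:conv} and \eqref{eq:trace} also gives
\begin{equation}\label{eq:star}
u_k\wsto u\quad\text{and}\quad w_k\wsto w\qquad
\text{in }L^\infty_{L^\infty(\Gamma)}.
\end{equation}
So in each case the condition on $g$ lacks only one strong convergence. Relative
compactness is enough for this, since the weak limits are already identified.

\subsection{The $\dk\to0$ limit}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
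By Lemma~\ref{lem:surface}, $w_k$ is bounded in $L^2_{H^1(\Gamma)}$.
Lemma~\ref{lem:compact}(i), applied to \eqref{eq:w}, gives $w_k\to w$ in
$L^2_{L^2(\Gamma)}$. Then \eqref{eq:trace} and \eqref{G1} yield $g(u,w)=0$.
\end{proof}

\subsection{The $\dk=\dG=\dGp\to0$ limit}
\begin{proof}[Proof of Theorem~\ref{thm:2}]
Here $\dO$ is fixed and $u_k$ is bounded in $L^2_{H^1(\Omega)}$.
Lemma~\ref{lem:compact}(i), applied to \eqref{eq:u} divided by $\dO$, gives
$u_k\to u$ in $L^2_{L^2(\Omega)}$ and in $L^2_{L^2(\Gamma)}$. Then \eqref{eq:star}
and \eqref{G2} yield $g(u,w)=0$.
\end{proof}

\subsection{The $\dO=\dk=\dkp^{-1}=\dG=\dGp\to0$ limit}
\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\bar u_k(t)$ be the mean of $u_k(t)$ over $\Omega(t)$. By
Lemma~\ref{lem:bulk} and Poincar\'e's inequality, $u_k-\bar u_k\to0$ in
$L^2_{H^1(\Omega)}$. Testing \eqref{eq:u} with $1$ gives
\[
\frac{d}{dt}\bigl(|\Omega(t)|\,\bar u_k\bigr)=\frac1{\dO}\int_{\Gamma(t)}F_k,
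\]
which is bounded in $L^1(0,T)$ by Lemma~\ref{lem:reaction}. As $W^{1,1}(0,T)$
embeds compactly in $L^2(0,T)$, the means $\bar u_k$ are relatively compact in
$L^2(0,T)$. Hence $u_k\to u$ in $L^2_{H^1(\Omega)}$, and $\nabla u=0$. In
particular the traces converge in $L^2_{L^2(\Gamma)}$, so \eqref{eq:star} and
\eqref{G2} yield $g(u,w)=0$. Finally, the left-hand side of \eqref{eq:veryweak}
vanishes for the limit, so $\cT_\Gamma(w,\eta)=\cT_\Gamma(z,\eta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
By Lemma~\ref{lem:surface}, $w_k$ and $\dG\sgrad w_k$ are bounded in
$L^2_{L^2(\Gamma)}$. Lemma~\ref{lem:compact}(ii), applied to \eqref{eq:w}, gives
$w_k\to w$ in $L^2_{H^{-1/2}(\Gamma)}$. Then \eqref{eq:trace}, \eqref{eq:star} and
\eqref{G3} yield $g(u,w)=0$.
\end{proof}

\appendix
\section{Verification of the conditions on $g$}\label{sec:g}
\begin{proof}[Proof of Proposition~\ref{prop:g}]
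Both functions have the form $g(u,w)=f(u)w$, where $f(0)=0$ and $f$ is strictly
increasing on $[0,\infty)$. Under each of the three sets of convergences, one of
$u_n$, $w_n$ converges strongly and the other converges weakly in the dual space.
Hence $\iint u_nw_n\to\iint uw$, where $\iint:=\int_0^T\int_{\Gamma(t)}$. Also
$\iint w_n\le C$. For $0<\theta<R$,
\[
u_nw_n\le\theta w_n+\frac{R}{f(\theta)}\,g(u_n,w_n)+u_nw_n\chi_{\{u_n>R\}} .
\]
For \eqref{G2} and \eqref{G3}, the last term vanishes when $R$ is large. For
\eqref{G1}, its integral tends to zero as $R\to\infty$, uniformly in $n$, because
$u_n$ is bounded in $L^2_{L^2(\Gamma)}$ and $w_n^2$ is uniformly integrable.
Integrate, let $n\to\infty$, and then let $R\to\infty$ and $\theta\to0$. This gives
$uw=0$, and so $g(u,w)=0$.
\end{proof}

\end{document}
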